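\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Forbidding an induced even cycle at every edge probability]{Forbidding an induced even cycle at every edge probability: typical structure and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\ge3$ and every fixed $p\in(0,1)$, we describe the typical structure of $G(n,p)$ conditioned on having no induced $2k$-cycle. The case $p=1/2$ is due to Kim, K\"uhn, Osthus and Townsend, and to Reed. The structure changes abruptly at the root of $p=(1-p)^{\lfloor k/3\rfloor}$, and below this point it depends on $k$ modulo $3$. We obtain the same description for graphs of any given density outside a short interval, and we complete the determination of the edit distance function for cycles.
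\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that a typical triangle-free graph is bipartite. The corresponding problem has since been solved for every forbidden induced cycle. Pr\"omel and Steger~\cite{PS1,PS2} treated $C_4$ and $C_5$, and Balogh and Butterfield~\cite{BB} the longer odd cycles. For $k\ge6$, Kim, K\"uhn, Osthus and Townsend~\cite{KKOT} showed that a typical induced-$C_{2k}$-free graph splits into $k-2$ cliques and one more part, in whose complement every component is a star or a triangle. Reed~\cite{Reed} proved this independently, and also settled $C_6$, $C_8$ and $C_{10}$.

All these results concern the uniform distribution. It is asked in~\cite{KKOT} what happens at other densities, and whether there is a phase transition. There are two standard models: one can condition $G(n,p)$ on being induced-$H$-free, or one can fix the number of edges. Results are known for $C_4$~\cite{MSS,vdP}, for $C_5$~\cite{BTW}, and for a clique with the edges of a subclique removed~\cite{KL}. For stars, Perkins and van der Poel~\cite{PvdP} and van der Poel~\cite{vdP} found phase transitions in both models. Here we consider the even cycles of length at least six.

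\subsection{Forbidden induced even cycles at other densities}
Let $k\ge3$ and put
\[
r:=k-1,\qquad s:=\lceil 2k/3\rceil-1,\qquad j:=2k-3s\in\{1,2,3\}.
\]
Then $r-s=\lfloor k/3\rfloor$. Let $p_k\in(0,1)$ be the solution of $p=(1-p)^{\lfloor k/3\rfloor}$.

A graph $G$ is a \emph{dense template} on a partition $(Q_1,\dots,Q_r)$ of $V(G)$ if $Q_2,\dots,Q_r$ are cliques and no four vertices of $Q_1$ induce a linear forest with at most $k-2$ components. For $k=3$ the condition on $Q_1$ says that it induces a \emph{cograph}, that is, a graph with no induced four-vertex path $P_4$. For $k\ge4$ the dense templates are the $k$-templates of~\cite{KKOT}. In particular, for $k\ge6$ the condition says that all components of $\overline G[Q_1]$ are stars or triangles.

We call $G$ a \emph{sparse template} on $(Q_0,Q_1,\dots,Q_s)$ if $Q_0$ is independent, $Q_2,\dots,Q_s$ are cliques, and
\[
\overline G[Q_1]\text{ has }\begin{cases}\text{no edges}&\text{if }j=1,\\ \text{maximum degree at most }1&\text{if }j=2,\\ \text{girth at least }5&\text{if }j=3.\end{cases}
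\]

\begin{theorem}\label{main}
Fix $k\ge3$ and $p\in(0,1)$, with $p\ne1/2$ if $k\le5$. Let $G$ be $G(n,p)$ conditioned on being induced-$C_{2k}$-free.
\begin{enumerate}[{\rm (i)}]
\item If $p>p_k$, or if $p=p_k$ and $3\nmid k$, then $G$ is a dense template with probability $1-e^{-\Omega(n/\log n)}$. For $k\ge6$ this probability is $1-e^{-\Theta(n/\log n)}$.
\item If $p<p_k$, or if $p=p_k$ and $3\mid k$, then $G$ is a sparse template with probability $1-e^{-\Theta(n)}$.
\end{enumerate}
\end{theorem}

In the three excluded cases $p=p_k$, and Reed's theorems~\cite{Reed} say that the same rule holds with probability $1-o(1)$. Thus the typical structure is determined for all $k\ge3$ and all fixed $p$.

Taking $k\ge6$ and $p=1/2$ gives the main theorem of~\cite{KKOT}. The proof there bounds the exceptional proportion by $\exp(-\Omega(n^{1/(2k^2)}))$, while Theorem~\ref{main} gives the correct order of the exponent. It was also suggested in~\cite{KKOT} that a typical induced-$C_6$-free graph consists of a clique and a cograph. Reed found a different structure at $p=1/2$, but the suggestion turns out to be right for every $p>1/2$.

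For a fixed number of edges, define
\[
d_k^-:=\frac{s+p_k(r^2-s-(r-s)^2)}{r^2},\qquad d_k^+:=\frac{1+(r-1)p_k}{r}.
\]

\begin{theorem}\label{fixed}
Fix $k\ge3$ and $d\in(0,1)$. Almost all induced-$C_{2k}$-free graphs on $[n]$ with $\lfloor d\binom n2\rfloor$ edges are dense templates if $d>d_k^+$, and are sparse templates if $d<d_k^-$.
\end{theorem}

Behind these theorems is an extremal problem familiar from the study of edit distance. Let ${\rm ed}_h(x)$ be the limiting maximum, over graphs of density $x$, of the proportion of pairs that must be changed to destroy all induced copies of $C_h$. Work of Marchant and Thomason, Martin, and Peck (see~\cite{Mar,BMP}) determines this function for $h\le9$, for odd $h$, and for $x\ge1/\lceil h/3\rceil$. Kathapurkar and Mycroft~\cite{KM} settled $h\in\{10,12\}$, and for larger even $h$ left only an interval of length $O(1/h^2)$ near $0$. We cover the remaining range.

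\begin{theorem}\label{edit}
For all $k\ge3$ and $x\in[0,1]$,
\[
{\rm ed}_{2k}(x)=\min\left\{\frac{1-x}{r},\ \frac{x(1-x)}{1+(s-1)x}\right\}.
\]
\end{theorem}

As $p$ passes $p_k$, the density of the conditioned random graph jumps over the interval $(d_k^-,d_k^+)$, which has length $O(\log k/k)$. Our method does not reach these densities.

\begin{question}
What replaces Theorem~\ref{fixed} when $d_k^-\le d\le d_k^+$?
\end{question}

\subsection{Overview of the paper}
Section~\ref{s:tools} contains notation and tools. In Section~\ref{s:approx} we solve the extremal problem, which gives the approximate structure and Theorem~\ref{edit}. In Section~\ref{s:weight} we estimate the probability of being a template. Section~\ref{s:near} introduces an entropy condition on neighbourhoods, called tameness, and derives its consequences. In Section~\ref{s:derive} we reduce Theorem~\ref{main} to bounds on three classes of exceptional graphs. These are proved in Sections~\ref{s:1}--\ref{s:3} and combined in Section~\ref{s:final}. Section~\ref{s:fixed} contains the proof of Theorem~\ref{fixed}.

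From~\cite{KKOT} we take the general plan: optimal partitions, induction by deleting vertices, a bound on the number of atypical vertices, and the completion of small linear forests to cycles. The combination of a graphon problem with penalties for defects appears in~\cite{PvdP,vdP}. The role of girth five, and the use of~\cite{MS} in that case, come from Reed's treatment of $C_6$. The main new ingredients are Lemma~\ref{weighted}, the tameness condition, and the count by star forests in Section~\ref{s:2}.

\section{Notation and tools}\label{s:tools}

Fix $k$ and $p$ as in Theorem~\ref{main}. We shorten `induced-$C_{2k}$-free' to \emph{free}. Probabilities refer to the unconditioned graph $G(n,p)$, and $Z_n$ is the probability that it is free. Logarithms are natural, $\nu(D)$ is the matching number of $D$, and $e(X,Y)$ counts the adjacent pairs in $X\times Y$. We write $x\ll y$ if $x$ is sufficiently small in terms of $y,k,p$. A term $o_x(1)$ tends to $0$ with $x$, uniformly in the constants chosen after $x$ and in large $n$. Put
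\[
a:=\log\frac1{1-p},\quad b:=\log\frac1p,\quad \lambda:=\frac ba,\quad \theta:=\frac{1-p}p,\quad c:=\frac b{\max\{r,s+\lambda\}},
\]
and $q:=\min\{p,1-p\}$. Let $h(x):=-x\log x-(1-x)\log(1-x)$ and $H(x):=bx+a(1-x)-h(x)$. The function $H$ is convex and non-negative, and vanishes only at $p$.

A partition $(Q_1,\dots,Q_r)$ has the \emph{dense shape}, and $(Q_0,\dots,Q_s)$ has the \emph{sparse shape}. The dense shape is \emph{active} if $p\ge p_k$, that is, $\lambda\le r-s$. The sparse shape is active if $p\le p_k$. \emph{From now on we consider only active shapes.} Note that $r/2\le s\le r-1$, with $s=r/2$ only for $k=3$. For the sparse shape, $\lambda>1$ and $\theta>1$. For the dense shape, either $k\ge6$, or $\lambda<1$ and $\theta<1$; in both cases
\begin{equation}\label{three}
r-\lfloor\lambda\rfloor\ge\min\{r,3\}.
\end{equation}
Let $a_0:=a$, let $a_i:=b$ for $i\ge1$, and let $\mu_i:=c/a_i$. The $\mu_i$ sum to $1$ over the classes of an active shape.

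A \emph{defect} of $(G,Q)$ is an edge inside $Q_0$ or a non-edge inside some $Q_i$ with $i\ge1$. The defects in $Q_i$ form a graph $D_i$ on $Q_i$. We call $Q$ \emph{optimal} if no partition of the same shape has fewer defects. Given the shape, $\cD$ denotes the class of graphs allowed as $D_1$ in a template.

\begin{proposition}
Every template is free.
\end{proposition}
\begin{proof}
A clique meets an induced $C_{2k}$ in at most a vertex or an edge. So in a dense template, $Q_1$ would contain the whole cycle or an induced linear forest with at least four vertices and at most $k-2$ components. Either contains a forbidden four-vertex forest.

In a sparse template, suppose that for $i\ge1$ the cycle meets $Q_i$ in $v_i$ vertices forming $t_i$ components. It has at most $\sum t_i$ vertices in $Q_0$, so $2k\le\sum(v_i+t_i)$. But $v_i+t_i\le3$ for $i\ge2$, and the definition of $\cD$ gives $v_1+t_1\le j+2$. So $2k\le3s+j-1$, a contradiction.
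\end{proof}

Let $\pi_{00}:=0$, $\pi_{ii}:=1$ for $i\ge1$, and $\pi_{il}:=p$ for $i\ne l$. A partition $Q$ of an $n$-vertex graph $G$ \emph{$\eta$-fits} $G$ if, for all $i,l$ and all $X\subseteq Q_i$, $Y\subseteq Q_l$,
\[
\big||Q_i|-\mu_in\big|\le\eta n\qquad\text{and}\qquad \big|e(X,Y)-\pi_{il}|X||Y|\big|\le\eta n^2.
\]
The usual counting lemma (see~\cite[Section~10.5]{Lov}) gives the following.

\begin{proposition}\label{embed}
Let $1/n\ll\eta\ll\gamma$ and let $Q$ $\eta$-fit $G$. Suppose that $G[X]$ is identified with an induced subgraph of $C_{2k}$. Assign a class to each remaining (`new') vertex of the cycle, so that two new vertices assigned to $Q_i$ are adjacent if $i\ge1$ and non-adjacent if $i=0$. Suppose that for each new vertex $z$, at least $\gamma n$ vertices of its class have the same neighbours in $X$ as $z$. Then $G$ is not free.
\end{proposition}

\begin{proposition}\label{close}
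Let $\eta$ be small and let $Q$ $\eta$-fit $G$. Let $Q'$ have the same shape, and either be optimal or $\eta$-fit $G$. After permuting the labels $i\ge1$, the two partitions differ in $O(\sqrt\eta\,n)$ vertices.
\end{proposition}
\begin{proof}
In both cases $Q'$ has at most $k\eta n^2$ defects. If a class of $Q'$ meets two classes of $Q$ in $X$ and $Y$, it contains at least $q|X||Y|-\eta n^2$ defects. So each class of $Q'$ lies in a class of $Q$, apart from $O(\sqrt\eta\,n)$ vertices. All classes of $Q$ are large, so this correspondence is a bijection. In the sparse shape it sends $Q_0'$ to $Q_0$, as otherwise $Q'$ has too many defects.
\end{proof}

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}]\label{EG}
For $r\ge2$, a graph on $m$ vertices with no cycle longer than $r$ has at most $r(m-1)/2$ edges.
\end{theorem}

\begin{theorem}[Morris and Saxton~{\cite[Theorem~1.3]{MS}}]\label{MS}
There are $2^{o(m^{3/2})}$ graphs on $[m]$ with $o(m^{3/2})$ edges and no $4$-cycle.
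\end{theorem}

\section{Approximate structure of typical free graphs}\label{s:approx}

\begin{lemma}\label{approx}
For every $\eta>0$, the probability that $G(n,p)$ is free and has no optimal $\eta$-fitting partition is at most $\exp(-cn^2/2-\Omega(n^2))$.
\end{lemma}

\subsection{Tools: graphons and large deviations}
We refer to~\cite{Lov} for graphons. Their space is compact in the cut metric, and the induced density $t(W)$ of $C_{2k}$ is continuous. Let $I(W):=\iint H(W)$.

\begin{theorem}[Chatterjee and Varadhan~\cite{CV}]\label{CV}
The function $I$ is lower semicontinuous. For every closed set $\mathcal W$ of graphons,
$\limsup n^{-2}\log\PP(G(n,p)\in\mathcal W)\le-\frac12\inf_{\mathcal W}I$.
\end{theorem}

For an active shape $\sigma$, let $W_\sigma$ be the step graphon with steps of measure $\mu_i$ and values $\pi_{il}$. Then $t(W_\sigma)=0$ and $I(W_\sigma)=\sum a_i\mu_i^2=c$.

\subsection{An extremal problem for weighted graphs}
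The next lemma is what lets us treat small $p$. As in spectral extremal arguments, we count walks of length two from a heaviest vertex.

\begin{lemma}\label{weighted}
Suppose $\lambda>1$ and let $t_0:=\max\{r-\lambda,s\}$. Let $F$ be a countable graph with no cycle of length in $[k,2k]$. Give its vertices positive weights $w_u$ with maximum $1$ and sum $\Sigma$. Suppose that for some real $t$ we have $\Sigma\le t+\lambda t/t_0$ and
\[
w(N(u))=(\lambda-1)w_u+t\quad\text{for every }u.
\]
Then $F=K_r$ and all weights equal $1$.
\end{lemma}
\begin{proof}
Choose $v$ with $w_v=1$ and put $\Lambda:=1+w(N(v))=t+\lambda$. Then
\begin{equation}\label{gap}
0\le\Sigma-\Lambda\le\lambda(t-t_0)/t_0,
\end{equation}
so $t\ge t_0\ge r/2$.

Let $X\subseteq N(v)$ and $Y\subseteq V(F)\setminus\{v\}$ be finite. Let $J$ be the graph on $\{v\}\cup X\cup Y$ formed by the edges that meet $X$. A cycle of length at least $k$ in $J$ has length more than $2k$, so it contains a path on $2k$ vertices avoiding $v$. Of any two consecutive vertices of this path, one is in $X$. So it has a subpath on $k-1$ or $k$ vertices with both ends in $X$, and adding $v$ gives a forbidden cycle. Hence Theorem~\ref{EG} applies to $J$. After removing the $|X|$ edges at $v$, it gives
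\[
e(F[X])+e(X,Y\setminus X)\le(r/2-1)|X|+(r/2)|Y\setminus X|.
\]
The same inequality for the pair $(X\cap Y,\emptyset)$ gives $e(F[X\cap Y])\le(r/2-1)|X\cap Y|$. Adding the two,
\[
e(X,Y)\le(r/2-1)(|X|+|X\cap Y|)+(r/2)|Y\setminus X|.
\]
Take $Y=\{u\ne v:w_u>y\}$ and integrate over $y\in(0,1)$. The left side becomes $\sum_{u\in X}(w(N(u))-1)=(t-1)|X|+(\lambda-1)w(X)$. After rearranging,
\[
(t-r/2)(|X|-w(X))+(\Lambda-r)w(X)\le(r/2)(\Sigma-1-w(X)).
\]
Let $X$ increase to $N(v)$ and use (\ref{gap}) to obtain
\begin{equation}\label{key}
(t-r/2)\sum_{u\in N(v)}(1-w_u)+(\Lambda-r)(\Lambda-1)\le\lambda(t-t_0).
\end{equation}
We have $\Lambda-r\ge t-t_0$. If $t>t_0$, then also $\Lambda-1>\lambda$, which contradicts (\ref{key}). So $t=t_0$, and then $\Sigma=\Lambda=r$. As $\Lambda>2$, we have $k\ge4$, and thus $t>r/2$. By (\ref{key}), all neighbours of $v$ have weight $1$. Since $\Sigma=\Lambda$, there are no further vertices. So $F$ has $r$ vertices, each of degree $\Lambda-1=r-1$.
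\end{proof}

\subsection{The extremal graphons}
We use the three-coloured types of Marchant and Thomason~\cite{MT} and the symmetrisation method as in~\cite{Mar}. The obstructions (E1)--(E3) below appear in~\cite{BMP}. Since we need all minimisers, we cannot simply pass to a core type as those papers do.

\begin{lemma}\label{minimisers}
If $t(W)=0$ then $I(W)\ge c$, with equality only if $W$ is equivalent to $W_\sigma$ for an active shape $\sigma$.
\end{lemma}
\begin{proof}
Let $W$ minimise $I$ subject to $t(W)=0$, and put $c':=I(W)\le c$. Replacing all values in $(0,1)$ by $p$ preserves $t(W)=0$. So $W$ takes values in $\{0,p,1\}$, and the kernel $C:=H(W)$ takes values in $\{a,0,b\}$. We also preserve $t(W)=0$ if we give $[0,1]$ the density $1+y\phi$, where $\phi$ is bounded with mean zero and $|y|$ is small. The terms in $y$ and $y^2$ show that $C\mathbf 1=c'\mathbf 1$ and that $C$ is positive semidefinite.

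Write $C=\sum\kappa_ie_i\otimes e_i$ with orthonormal $e_i$ and $\kappa_i>0$. Every tail of this sum is positive semidefinite. Averaging over small squares on the diagonal gives $\sum\kappa_ie_i(x)^2\le\max\{a,b\}$ almost everywhere. Let $K\subseteq\ell^2$ be the support of the distribution of $(\sqrt{\kappa_i}e_i(x))_i$. By continuity, $\langle u,v\rangle\in\{0,a,b\}$ for all $u,v\in K$. Hence $K$ is discrete and countable, and each $u\in K$ corresponds to a block of $[0,1]$ of measure $w_u>0$. The kernel $C$ equals $\langle u,v\rangle$ on the product of two blocks. With $\zeta:=\sum w_vv$, we have $\langle u,\zeta\rangle=c'$ for all $u\in K$. Also $0\notin K$, since $W$ cannot equal $p$ on a diagonal block.

If $a\ne b$, then $W$ is constant on each product of blocks. Colour the points and pairs of $K$ white, grey or black according as this constant is $0$, $p$ or $1$. None of the following can occur:
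\begin{enumerate}[(E1)]
\item two white points joined in grey;
\item a white point joined in grey to $s+1$ black points which span no black pair;
\item a grey cycle of length in $[k,2k]$ on black points which span no black pair.
\end{enumerate}
For (E1), note that $C_{2k}$ is bipartite. For (E2) and (E3), take a vertex or an edge from each black block, and in (E2) separate these by single vertices of the white block; here $2s+2\le2k\le3s+3$.

Still assuming $a\ne b$, call white \emph{cheap} if $a<b$, and black cheap otherwise. Distinct points satisfy $2\langle u,v\rangle<|u|^2+|v|^2$. So every pair is grey or cheap, and two cheap points are joined in grey.

\step{Claim:} \emph{Let $u$ be a cheap point and $N$ the set of points joined to $u$ by cheap pairs. All pairs leaving $N\cup\{u\}$ are grey, and $N$ is empty or contains a grey pair.}

Put $z:=\sum_{v\in N}w_v(v-u)$. Then $\langle z,u\rangle=\langle z,\zeta\rangle=0$. Expanding $\zeta$ gives
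\[
0=|z|^2+\sum_{v\in N}\ \sum_{y\notin N\cup\{u\}}w_vw_y\langle v,y\rangle .
\]
This proves the first assertion and shows that $z=0$. If $N$ had no grey pair, any $v\in N$ would satisfy $\langle z,v\rangle=w_v|a-b|>0$. This proves the claim.

\step{Case 1:} $\lambda<1$. By the claim and (E1), each black point is joined in grey to all other points, and so has weight $c'/b\le1/r$. Suppose there are white points. They are pairwise joined in black, so their total weight is less than $c'/b$. By (E2) there are at most $s\le r-1$ black points, so the weights sum to less than $1$, which is absurd. Thus all points are black. There are at least $r$ of them, and exactly $r$ by (E3).

\step{Case 2:} \emph{$\lambda>1$ and there is a white point $u$.} By (E1) it is unique. Let $N$ be as in the claim and let $R:=K\setminus(N\cup\{u\})$. By (E2), $|R|\le s$. Moreover, $w(N\cup\{u\})=c'/a$, and $w_y\le c'/b$ for $y\in R$. So $1\le c'(1/a+s/b)\le1$. Hence $c'=c$, the sparse shape is active, and $R$ consists of $s$ points of weight $c/b$, pairwise joined in grey. If $N$ contains a grey pair, its two blocks supply an induced path on $j+1\le4$ vertices. This path, an edge from each block of $R$, and $s-1$ vertices from the block of $u$ can form an induced cycle of length $3s+j=2k$. So $N=\emptyset$, as required.

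\step{Case 3:} \emph{$\lambda>1$ and all points are black.} Let $F$ be the graph of grey pairs. Scale the weights to have maximum $1$ and sum $\Sigma$. The equations $\langle u,\zeta\rangle=c'$ become those of Lemma~\ref{weighted}, with $t=(1-c'/a)\Sigma\ge t_0\Sigma/(t_0+\lambda)$. By (E3) that lemma applies. So $F=K_r$ with equal weights, and $c'=b/r=c$.

\step{Case 4:} $\lambda=1$. Here $k\ge6$. Distinct points are orthogonal, so there are $b/c'\ge r$ blocks of equal measure, with $W=p$ between them. Call a block white if $k$ random vertices from it are independent with positive probability, and black otherwise. Then (E1)--(E3) are still impossible. A white block would force $|K|\le s+1<r$. So all blocks are black, and there are exactly $r$. Suppose $W$ vanishes on a set of positive measure in a diagonal block. By convexity, two random $k$-sets in that block have no edges between them with positive probability. Almost surely each spans an edge, so we obtain an induced $2K_2$. With an edge from each other block it can form an induced $C_{2k}$. Hence $W=1$ on the diagonal blocks.
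\end{proof}

\begin{proof}[Proof of Lemma~\ref{approx}]
Let $\eta''\ll\eta'\ll\eta$. A large graph within cut distance $\eta''$ of $W_\sigma$ has an $\eta'$-fitting partition (see~\cite[Theorem~11.59]{Lov}). By Proposition~\ref{close} it has an optimal $\eta$-fitting partition. Let $\mathcal W_y$ be the closed set of graphons with $t(W)\le y$ at distance at least $\eta''$ from each $W_\sigma$. By Lemma~\ref{minimisers}, compactness and lower semicontinuity, $\inf_{\mathcal W_y}I>c$ for some $y>0$. The graphon of a free graph has $t(W)=O(1/n)$, so Theorem~\ref{CV} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edit}]
Balogh and Martin~\cite{BM} showed that ${\rm ed}_{2k}$ is continuous, so we may assume $x\notin\{0,1/2,1\}$. They also showed that ${\rm ed}_{2k}(x)$ is the infimum of $x|\{W=0\}|+(1-x)|\{W=1\}|$ over step graphons with $t(W)=0$ whose diagonal values are $0$ or $1$. Choose $p$ with $a/(a+b)=x$ and set all values of $W$ in $(0,1)$ equal to $p$. The expression becomes $I(W)/(a+b)$. Its infimum is $c/(a+b)$, which is the stated value.
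\end{proof}

\section{The weight of the templates}\label{s:weight}

Give a defect graph $D_i$ the \emph{weight} $\theta^{e(D_i)}$ if $i\ge1$, and $\theta^{-e(D_0)}$ if $i=0$. Put $\omega(Q):=\exp(-\sum a_i\binom{|Q_i|}2)$. The probability that $(G(n,p),Q)$ has prescribed defect graphs is $\omega(Q)$ times the product of their weights. Let $f(m)$ be the sum of $\theta^{e(D)}$ over all $D\in\cD$ on $[m]$. Summing over the partitions of $[n]$ of shape $\sigma$, define
\[
S_n^\sigma:=\sum_Q\omega(Q)f(|Q_1|)=\sum_Q\PP(G(n,p)\text{ is a template on }Q),\qquad S_n:=\sum_\sigma S_n^\sigma .
\]
The class $\cD$ is hereditary, and its minimal forbidden induced subgraphs are connected. So it is closed under disjoint unions, and $f(m+m')\ge f(m)f(m')\ge f(m)$. We have
\begin{equation}\label{omega}
\omega(Q)=\exp\Big(-\frac{cn^2}2-\frac12\sum_i a_i(|Q_i|-\mu_in)^2+O(n)\Big).
\end{equation}
Every partition of $[n-1]$ has a class with $a_i|Q_i|\le cn$, to which we can add the vertex $n$. Hence
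\begin{equation}\label{ratio}
S_n^\sigma\ge e^{-cn^2/2-O(n)}\qquad\text{and}\qquad S_{n-1}\le e^{cn}S_n .
\end{equation}

\begin{proposition}\label{cographs}
There are at most $m^{2m}$ cographs on $[m]$. At most $(t+1)^m(2t)^{4t}$ of them have a given $t$-set $B$ as a vertex cover.
\end{proposition}
\begin{proof}
A cograph with at least two vertices is a disjoint union or a join of two smaller cographs, and so contains a pair of twins. Deleting one twin gives the first bound by induction.

We claim that the vertices outside $B$ have at most $|B|$ distinct non-empty neighbourhoods. This property is preserved by disjoint unions. In a join, one side lies entirely in $B$, and the number of such neighbourhoods exceeds that of the other side by at most one. This proves the claim. So the graph is determined by a cograph on $B$ and $t$ extra vertices, together with one of $t+1$ options for each vertex outside $B$.
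\end{proof}

In the dense shape, $\cD$ consists of cographs and contains all star forests. Each of its $m$-vertex members has weight at most $e^{O(m)}$, since either $\theta<1$, or $k\ge6$ and $e(D)\le m$. Star forests with $\lceil m/\log m\rceil$ fixed centres give the lower bound in
\begin{equation}\label{fdense}
(m/\log m)^me^{-O(m)}\le f(m)\le e^{O(m\log m)}.
\end{equation}
In the sparse shape $\theta>1$. Counting matchings, and recalling that the maximum number of edges in a graph of girth at least five is $\Theta(m^{3/2})$, we get
\begin{equation}\label{fsparse}
\log f(m)=\begin{cases}0&\text{if }j=1,\\ \frac12m\log m+O(m)&\text{if }j=2,\\ \Omega(m^{3/2})\text{ and }O(m^{3/2}\log m)&\text{if }j=3.\end{cases}
\end{equation}

Fix a small $\gamma>0$. In the dense shape, call an $m$-vertex graph $D\in\cD$ \emph{thin} if it has at least $\gamma m$ components. In the sparse shape with $j=3$, call it thin if some $\lceil\gamma m\rceil$ vertices together meet at most $m$ edges. In the other cases no graph is thin.

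\begin{lemma}\label{thin}
\begin{enumerate}[{\rm (i)}]
\item The thin graphs on $[m]$ have total weight at most $e^{-\Omega(m\log m)}f(m)$.
\item In the dense shape there is $\kappa_0>0$ such that, for large $m$, the graphs in $\cD$ on $[m]$ with $\nu(D)\le\kappa_0m/\log m$ have total weight at most $e^{-m}f(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the dense shape, a thin graph has $t:=\lceil\gamma m/2\rceil$ components of order at most $2/\gamma$. Let $U$ be their union and $u:=|U|$. Given $U$, the choices of $D[U]$ have total weight at most $e^{O(m)}t^u/t!$. By (\ref{fdense}) this is at most $e^{-\Omega(m\log m)}f(u)$. In the sparse shape, let $U$ be the set in the definition. The choices of edges meeting $U$ have total weight $e^{O(m\log m)}$, which is again at most $e^{-\Omega(m\log m)}f(u)$. In both cases there are at most $2^m$ sets $U$, and $f(u)f(m-u)\le f(m)$.

(ii) Such a graph has a vertex cover of size $\lceil2\kappa_0m/\log m\rceil$. By Proposition~\ref{cographs} the total weight is at most $(\kappa_0m/\log m)^me^{O(m)}$, with the implied constant independent of $\kappa_0\le1$. Now use (\ref{fdense}).
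\end{proof}

To control the overcounting in $S_n^\sigma$, fix a small $\eta>0$. Call $Q$ \emph{rigid} for $G$ if it $\eta$-fits $G$, and each vertex is adjacent to a proportion between $p/2$ and $(1+p)/2$ of each class other than its own.

\begin{lemma}\label{rigid}
\begin{enumerate}[{\rm (i)}]
\item Consider the rigid partitions of $G$ of shape $\sigma$ with at most one defect outside $Q_1$. Two of them that differ in $O(\sqrt\eta\,n)$ vertices are equal. Hence there are at most $k!$ of them.
\item The pairs $(G,Q)$ for which $Q$ is not rigid contribute at most $e^{-\Omega(n)}S_n^\sigma$ to $S_n^\sigma$.
\end{enumerate}
In particular, $G(n,p)$ is a template of shape $\sigma$ with probability $\Theta(S_n^\sigma)$.
\end{lemma}
\begin{proof}
(i) Let $Q,Q'$ be the two partitions and let $i\ne1$. A vertex of $Q_i'\setminus Q_i$ would be adjacent to almost all or almost none of $Q_i$, contrary to rigidity. By symmetry $Q_i=Q_i'$ for all $i\ne1$, so $Q=Q'$. The bound $k!$ follows from Proposition~\ref{close}.

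(ii) Since $f(n)=e^{o(n^2)}$, (\ref{omega}) shows that partitions with the wrong class sizes contribute $e^{-\Omega(n^2)}S_n^\sigma$. So do the templates with more than $\eta n^2/4$ defects, which exist only when $\theta<1$ and $D_1$ is a cograph. For all other $Q$ and $D_1$, apply the Chernoff bound to the edges between classes.
\end{proof}

\section{Properties of near-templates}\label{s:near}

For the rest of the paper, choose a small $\eps=\eps(k,p)>0$ and
\[
1/n\ll\eta\ll\gamma\ll\delta\ll1/M\ll\rho\ll\beta'\ll\beta\ll\eps .
\]
Let $Q$ $\eta$-fit $G$. A \emph{test family} for a vertex $v$ is a family $\cP$ of one of the following two kinds, where $T$ is a set of at most $M$ other vertices.
\begin{enumerate}[(T1)]
\item The partition of $V(G)\setminus(T\cup\{v\})$ into \emph{cells} according to class and neighbourhood in $T$.
\item The vertex sets of the components of $D_i-(T\cup\{v\})$ for some $i$, provided that there are at most $\gamma n$ of them.
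\end{enumerate}
The \emph{cost} of a set $Y$ for $v$ is $|Y|H(|N(v)\cap Y|/|Y|)$. We call $(G,Q)$ \emph{tame} if, for every $v$ and every test family for $v$, the total cost is at most $(c+\delta)n$. If $v$ has at most $xn$ neighbours or at most $xn$ non-neighbours in $Y$, where $x\le1/2$, then the cost of $Y$ is at least
\begin{equation}\label{cost}
b|Y\cap N(v)|+a|Y\setminus N(v)|-h(x)n .
\end{equation}
A vertex is \emph{$x$-regular} if it lies in at most $xn$ defects.

\emph{Throughout this section $G$ is free, $Q$ is optimal, and $(G,Q)$ is tame.} A regular vertex spends almost all its allowance on its own class, so it must look random elsewhere. The next proposition makes this precise, and supplies the hypothesis of Proposition~\ref{embed}.

\begin{proposition}\label{extend}
Let $|X|\le2k$ and $U\subseteq Q_i$, and suppose that one of the following holds.
\begin{enumerate}[{\rm (a)}]
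\item All vertices of $X$ are $\beta$-regular, and $U=Q_i$.
\item All vertices of $X$ are $\beta'$-regular, $|U|\ge\beta n$, and $U$ is the set of neighbours, or of non-neighbours, in $Q_i$ of some $x\notin X$.
\end{enumerate}
Then at least $\gamma n$ vertices of $U$ have any prescribed neighbourhood in $X\setminus Q_i$ and form no defect with $X\cap Q_i$.
\end{proposition}
\begin{proof}
Let $\psi:=\beta$ in (a) and $\psi:=\beta'$ in (b). Take the vertices $y\in X\setminus Q_i$ in turn, each time restricting $U$ to the vertices with the prescribed adjacency to $y$. Apply (T1) to $y$, with $T$ consisting of the earlier vertices and, in (b), of $x$. By convexity and (\ref{cost}), the cells in the class of $y$ cost at least $(c-o_\psi(1))n$. The current subset of $U$ is another cell, so it costs $o_\psi(1)n$. By induction its size is at least $(q/2)^{2k}|U|$. Therefore $y$ has density within $q/4$ of $p$ on it, and the restriction keeps at least a proportion $q/2$. At the end, discard the at most $2k(\psi n+1)$ vertices that lie in $X$ or form a defect with it.
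\end{proof}

\begin{proposition}\label{irregular}
Let $\psi\in\{\beta,\beta'\}$ and suppose that $x$ is not $\psi$-regular. Then $x$ has at least $\psi n$ non-neighbours in every class. It has at least $\psi n$ neighbours in $Q_0$ in the sparse shape, and in each of at least $\min\{r,3\}$ classes in the dense shape.
\end{proposition}
\begin{proof}
Optimality gives the non-neighbours in $Q_i$ for $i\ge1$, and the neighbours in $Q_0$. For the rest, use (T1) with $T=\emptyset$. If $x$ has fewer than $\psi n$ non-neighbours in $Q_0$, then $Q_0$ costs at least $(\lambda c-o_\psi(1))n$, which is too much as $\lambda>1$. In the dense shape, a class containing fewer than $\psi n$ neighbours costs at least $(c/\lambda-o_\psi(1))n$. So there are at most $\lfloor\lambda\rfloor$ such classes, and (\ref{three}) applies.
\end{proof}

In the sparse shape we will build cycles from paths of two kinds, \emph{beads} and \emph{links}, which alternate around the cycle. Links lie in $Q_0$ and, unless stated otherwise, are new single vertices.

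\begin{lemma}\label{few}
Fewer than $M$ vertices are not $\beta'$-regular.
\end{lemma}
\begin{proof}
Otherwise there are $N:=\lceil2(\beta')^{-k}\rceil$ such vertices whose degrees into each class agree to within $\rho n$. To each, assign the Cartesian product of its non-neighbourhoods in all the classes and, in the sparse shape, its neighbourhood in $Q_0$. By Proposition~\ref{irregular} these sets have density at least $(\beta')^k$ in a power of $V(G)$. By inclusion--exclusion, two of them intersect in density at least $N^{-2}\ge\rho$. So two of our vertices, $x$ and $y$, have at least $\rho n$ common non-neighbours in each class and, in the sparse shape, at least $\rho n$ common neighbours in $Q_0$.

Call $Q_i$ \emph{split} if both $N(x)\setminus N(y)$ and $N(y)\setminus N(x)$ meet it in at least $\rho n$ vertices. If $Q_i$ is not split, both meet it in at most $2\rho n$ vertices. Apply (T1) to $x$ with $T=\{y\}$. By (\ref{cost}), the cells of an unsplit class cost at least
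\[
b|Q_i\cap N(x)|+a|Q_i\setminus N(x)|-o_\rho(1)n .
\]

Suppose the shape is dense. This cost is at least $(c+(a-b)\beta'-o_\rho(1))n$ if $\lambda<1$, and at least $(c/\lambda-o_\rho(1))n$ otherwise. So at most $\lfloor\lambda\rfloor$ classes are unsplit, and at least $\min\{r,3\}$ are split. Form a $2k$-cycle from $x$, $y$ and a new edge in each class. If $xy\notin E(G)$, place exactly one new edge between $x$ and $y$ on one side. At most $\min\{r,3\}$ new edges are next to $x$ or $y$, and we take these from split classes. Proposition~\ref{embed} now gives a contradiction.

Suppose the shape is sparse. If $Q_0$ were unsplit it would cost at least $(c+(b-a)\beta'-o_\rho(1))n$. So $Q_0$ is split, and all four adjacency patterns to $x,y$ occur in it at least $\rho n$ times. Take as beads the components of $G[\{x,y\}]$ and a new vertex or edge from each of $Q_1,\dots,Q_s$. This realises every length from $2s+4$ to $3s+3$, including $2k$. Again Proposition~\ref{embed} gives a contradiction.
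\end{proof}

In the sparse shape with $j\ge2$, a \emph{gadget} is a path with $j-1$ edges in some $D_i$ with $i\ge1$. Call any partitioned $n$-vertex graph \emph{orderly} if it has the following properties.
\begin{enumerate}[(O1)]
\item Every $D_i$ has maximum degree at most $2\beta n$, and $D_i\in\cD$ for $i\ge1$. In the sparse shape, $D_0$ is edgeless if $j=1$, a clique plus isolated vertices if $j=2$, and a cograph if $j=3$.
\item In the dense shape, the edges between two defects in different classes never form a matching of size exactly one (if $k\ge4$) or exactly two (if $k=3$).
\item In the sparse shape, for each gadget and each defect in another class, one bipartite graph between them, specified in advance, does not occur.
\end{enumerate}

\begin{lemma}\label{orderly}
If $|A|\le M$ and all vertices outside $A$ are $\beta$-regular, then $G-A$ is orderly with respect to the restriction of $Q$.
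\end{lemma}
\begin{proof}
All the cycles below are obtained from Propositions~\ref{embed} and~\ref{extend}(a).

Consider the dense shape. A four-vertex linear forest in $Q_i\setminus A$ with at most $k-2$ components extends to $C_{2k}$ using a new edge from each other class. This gives (O1). Suppose two defects violate (O2). By Proposition~\ref{extend}(a), we can add to each a common neighbour of its ends, from its own class, without adding edges between the two classes. This gives an induced $C_6$ if $k=3$. If $k\ge4$ it gives an induced $P_6$, which we close using a new edge from each of the other $k-3$ classes.

Consider the sparse shape. Let $X$ avoid $A$ and meet each $Q_i$ in a set $X_i$ inducing a linear forest with $t_i$ components, where $t_0\le s$. Define the \emph{excess} of a non-empty $X_i$ to be $|X_i|+t_i-3$ if $i\ge1$, and $e(G[X_0])$ if $i=0$. Take as beads the components of the $X_i$ with $i\ge1$, and a new edge from each of $Q_1,\dots,Q_s$ that misses $X$. Take as links the components of $X_0$ and new single vertices. The length of the resulting cycle is $3s$ plus the total excess. So if the total excess is $j$, the edges between the $X_i$ cannot be exactly those required by this cycle. In particular, no single $X_i$ has excess $j$.

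For $i\ge1$, the graphs $2K_1$, $K_1\cup K_2$, $3K_1$ and $2K_2$ have excess $1$, $2$, $3$ and $3$. If $j=2$, then $s\ge2$, and we also exclude $3K_1$ by shortening one new edge to a vertex. Hence $D_i\in\cD$. In $Q_0$ we exclude $K_2$ if $j=1$, both $P_3$ and $2K_2$ if $j=2$, and $P_4$ if $j=3$. This gives (O1). Finally, a gadget has excess $j-1$ and a defect has excess $1$, which gives (O3).
\end{proof}

\section{Derivation of Theorem~\ref{main} from the main lemma}\label{s:derive}

Let $F$ be the set of free graphs on $[n]$ that are not templates of an active shape. We write $\eps_n^\sigma$ for a quantity that is $e^{-\Omega(n/\log n)}$ for the dense shape and $e^{-\Omega(n)}$ for the sparse shape.

\begin{lemma}\label{mainlemma}
$\PP(F)\le\sum_\sigma\eps_n^\sigma S_n^\sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{rigid} and~\ref{mainlemma} give $Z_n=\Theta(S_n)$. If $p\ne p_k$, only one shape is active, and the upper bounds on the failure probability follow.

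If $p=p_k$, then $\mu_1=1/r$ for both shapes. By (\ref{omega}), $\log S_n^\sigma+cn^2/2$ lies between two values of the form $\log f(n/r+o(n))+O(n)$. By (\ref{fdense}) and (\ref{fsparse}), the dense sum exceeds the sparse one by a factor $e^{\Omega(n\log n)}$ if $j\le2$. The sparse sum is larger by a factor $e^{\Omega(n^{3/2})}$ if $j=3$, that is, if $3\mid k$. So the upper bounds hold here too.

For the lower bound in (ii), note that $s+2$ disjoint triangles do not form a sparse template, since $Q_1,\dots,Q_s$ together meet at most $s+1$ of them. Adding them as components to any free graph on $n-3(s+2)$ vertices gives free non-templates of total probability at least $e^{-O(n)}Z_n$.

Now let $k\ge6$ in (i). The members of $\cD$ on $[m]$ with $t=ym/\log m$ components, where $y\ge1$, have total weight at most $e^{O(m)}t^m/t!\le(ye^{-y/2})^me^{O(m)}f(m)$. Together with Lemma~\ref{thin}(ii), this shows that almost all of $S_n$ comes from pairs $(Q,D)$ in which the classes have size $n/r+o(n)$ and $\nu(D)=\Theta(n/\log n)$. For each such pair, fix a vertex cover $B$ of $D$ of size $O(n/\log n)$ and two vertices $x,x'\in Q_2$. Consider the event that the defects are exactly $xx'$ and the edges of $D$, that $x$ and $x'$ are adjacent to all of $B$, and that $Q$ is rigid. Its probability is at least $\frac12\omega(Q)\theta^{e(D)+1}p^{2|B|}$. By Lemma~\ref{rigid}(i), the union of these events has probability at least $e^{-O(n/\log n)}S_n$.

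Every graph in this union is free. Indeed, an induced $C_{2k}$ has at most three vertices in each of $Q_1,Q_2$ and at most two in every other class, so equality holds throughout. It therefore contains $x$, $x'$ and a common neighbour of them in $Q_2$. It also contains a non-edge in $Q_1$, and hence a second common neighbour of $x,x'$ in $B$. This is impossible.

Suppose such a graph is a dense template on a rigid partition $Q'$. By Proposition~\ref{close}, some $Q_i'$ is close to $Q_1$. By Lemma~\ref{rigid}(i) we have $i\ne1$, so $Q_i'$ is a clique. Thus every edge of $D$ has an end outside $Q_i'$, and by rigidity this end has degree $\Omega(n)$ in $D$. As $e(D)\le n$, this gives $\nu(D)=O(1)$, a contradiction. So by Lemma~\ref{rigid}(ii), the dense templates in our union have probability only $e^{-\Omega(n)}S_n$. The lower bound follows.
\end{proof}

To prove Lemma~\ref{mainlemma}, let $F^0$ consist of the graphs in $F$ with no optimal $\eta$-fitting partition. For each other $G\in F$, fix such a partition $Q$, and place $G$
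\begin{itemize}
\item in $F^1$ if $(G,Q)$ is not tame;
\item in $F^2$ if $(G,Q)$ is tame and every vertex is $\beta$-regular;
\item in $F^3$ otherwise.
\end{itemize}

\section{Estimation of $\PP(F^1)$}\label{s:1}

\begin{lemma}\label{F1}
$\PP(F^1)\le e^{-(c+\delta/2)n}Z_{n-1}$.
\end{lemma}
\begin{proof}
Choose the vertex $v$ at which tameness is to fail, and expose $G-v$, which must be free. Any partition that $\eta$-fits $G$ will $2\eta$-fit the graph obtained by making $v$ isolated. So by Proposition~\ref{close} there are $e^{o_\eta(1)n}$ candidates for $Q$. Each has polynomially many test families $\cP$ for $v$, and these are determined by $G-v$ and $Q$.

Now expose $N(v)$. For each $l$, the probability that $|N(v)\cap Y|=l$ is at most $e^{-|Y|H(l/|Y|)}$. Since $|\cP|\le\gamma n$, the exponential of the total cost has expectation at most
\[
\prod_{Y\in\cP}(|Y|+1)\le(1+1/\gamma)^{\gamma n}=e^{o_\gamma(1)n}.
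\]
Markov's inequality and a union bound complete the proof.
\end{proof}

\section{Estimation of $\PP(F^2)$}\label{s:2}

The next lemma deals with $F^2$ and will also be used for $F^3$. We show that one class must have many defects, and that defects in any other class then impose more constraints than they offer choices.

\begin{lemma}\label{count}
Let $Q$ have shape $\sigma$, with $||Q_i|-\mu_in|\le2\eta n$ for all $i$. Put $S(Q):=\omega(Q)\sum_{i\ge1}f(|Q_i|)$.
\begin{enumerate}[{\rm (i)}]
\item The probability that $(G(n,p),Q)$ is orderly and that no class $Q_i$ with $i\ge1$ contains all the defects is at most $\eps_n^\sigma S(Q)$.
\item The probability that it is orderly and that $D_i$ is thin for all $i\ge1$ is at most $e^{-\Omega(n\log n)}S(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the sparse shape with $j=1$ both events are empty, so we exclude this case. We sum over the tuples $(D_i)$ satisfying (O1). Given such a tuple, let $\Pi$ be the probability that the edges between classes satisfy (O2) or (O3), as appropriate.

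In the dense shape, put $\Delta:=\lfloor n/\log^2n\rfloor$. In each $D_i$ choose vertex-disjoint stars, not necessarily induced, with between $1$ and $\Delta$ leaves each, covering as many vertices as possible. Let $L_i$ be the number of covered vertices, and let $B_i$ be the set of centres of stars with $\Delta$ leaves. Then $|B_i|\le L_i/\Delta$, and
\begin{equation}\label{stars}
\text{every neighbour in $D_i$ of an uncovered vertex lies in $B_i$.}
\end{equation}
Otherwise we could cover more vertices by adding an edge, enlarging a star, or splitting a leaf off a star. Call $D_i$ \emph{large} if $L_i\ge\eps n$, and define its \emph{load} to be $u_i:=L_i/\Delta$.

In the sparse shape, call $D_i$ large if $i\ge1$ and it contains $\eps n$ vertex-disjoint gadgets. Define the load of each $D_i$ to be $u_i:=\nu(D_i)$.

\step{Claim 1:} \emph{The tuples with no large member have total weight at most $e^{-\Omega(n\log n)}f(|Q_1|)$.}

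In the dense shape, $D_i$ is determined by its covered set $Y$, the set $B_i$, the cograph $D_i[Y]$, and the cograph on $B_i\cup(Q_i\setminus Y)$. By (\ref{stars}), the last of these has the vertex cover $B_i$, of size $O(\log^2n)$. By Proposition~\ref{cographs}, the total weight for each class is at most $n^{2\eps n}e^{O(n\log\log n)}$. Now use (\ref{fdense}).

In the sparse shape with $j=2$, each $D_i$ with $i\ge1$ has fewer than $\eps n$ edges, giving total weight at most $n^{2\eps n}e^{O(n)}$. The choices of $D_0$ have total weight at most $2^n$. Now use (\ref{fsparse}).

If $j=3$, each $D_i$ with $i\ge1$ has a set $B$ of at most $3\eps n$ vertices whose deletion leaves a matching. As $D_i$ has no $4$-cycle, the degrees $d_B(v)$ into $B$ satisfy $\sum_v\binom{d_B(v)}2\le\binom{|B|}2$. Hence $e(D_i)\le2n+|B|\sqrt n\le4\eps n^{3/2}$. By Theorem~\ref{MS}, these graphs have total weight at most $\exp(o_\eps(1)n^{3/2})$. The choices of $D_0$ contribute at most $n^{2n}$, and (\ref{fsparse}) again gives the claim.

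\step{Claim 2:} \emph{There is $\kappa=\kappa(\eps,k,p)>0$ such that, if $D_1$ is large, then $\Pi\le\exp(-2\kappa n\sum_{i\ne1}u_i)$.}

It suffices to prove such a bound for one $i\ne1$ at a time, and then take the largest load. In the sparse shape, apply (O3) to $\eps n$ disjoint gadgets in $D_1$ and $u_i$ disjoint defects in $D_i$. The resulting conditions are independent, so $\Pi\le(1-q^6)^{\eps nu_i}$.

In the dense shape, consider a chosen star in $D_1$ with centre $x$ and $l$ leaves, and one in $D_i$ with centre $y$ and $l'$ leaves. Expose the pair $xy$, and form $\min\{l,l'\}\ge ll'/\Delta$ disjoint pairs $(x',y')$ of leaves. Whatever the status of $xy$, some outcome for $xy'$, $x'y$ and $x'y'$ violates (O2). Over all pairs of stars these triples are disjoint, and there are at least $L_1L_i/(4\Delta)$ of them. So $\Pi\le(1-q^3)^{\eps nu_i/4}$.

\step{Claim 3:} \emph{The choices of $D_i$ with a given load $u$ have total weight at most $e^{o_\beta(1)nu}$.}

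The choices of one vertex and its at most $2\beta n$ defects have total weight $e^{o_\beta(1)n}$. In the sparse shape, apply this to a vertex cover of size $2u$. In the dense shape, apply it to the at most $u$ vertices of $B_i$. By (\ref{stars}), it remains to choose the other covered vertices and the cograph on them. This contributes $e^{O(L_i\log n)}$, while $nu\ge L_i\log^2n$. The claim follows.

\medskip
By Claim~1 and symmetry, we need only consider tuples in which $D_1$ is large. Fix such a $D_1$. Since $\beta\ll\eps$, Claims~2 and~3 give
\begin{equation}\label{sum}
\sum_{(D_i)_{i\ne1}}\Pi^{1/2}\prod_{i\ne1}{\rm weight}(D_i)\le\Big(\sum_ue^{-\kappa nu/2}\Big)^k,
\end{equation}
where $u$ runs over the possible loads. The right side is $1+e^{-\Omega(\log^2n)}$ in the dense shape and $1+e^{-\Omega(n)}$ in the sparse shape. Summing over thin $D_1$ and using Lemma~\ref{thin}(i) proves (ii).

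The term with no defects outside $Q_1$ contributes $1$ to (\ref{sum}), so (i) follows in the sparse shape. In the dense shape, (\ref{sum}) and Lemma~\ref{thin}(ii) allow us to assume that $\nu(D_1)=\Omega(n/\log n)$. A defect outside $Q_1$ then gives $\Pi\le(1-q^4)^{\nu(D_1)}$ by (O2). Thus $\Pi\le e^{-\Omega(n/\log n)}\Pi^{1/2}$, and (\ref{sum}) proves (i).
\end{proof}

The sum of $S(Q)$ over all $Q$ of shape $\sigma$ is at most $kS_n^\sigma$. So Lemmas~\ref{orderly} and~\ref{count}(i) give the following.

\begin{lemma}\label{F2}
$\PP(F^2)\le\sum_\sigma\eps_n^\sigma S_n^\sigma$.
\end{lemma}

\section{Estimation of $\PP(F^3)$}\label{s:3}

\begin{proposition}\label{forces}
Let $G\in F^3$ and let $A$ be the set of vertices that are not $\beta'$-regular. Then $D_i-A$ is thin for every $i\ge1$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{few} and~\ref{orderly}, $|A|<M$ and $D_i-A\in\cD$. Choose $x\in A$ that is not $\beta$-regular, and let $U$ be the set of its non-neighbours in $Q_i\setminus A$. Then $|U|\ge\beta n-M$. All the cycles below are obtained from Propositions~\ref{embed}, \ref{extend}(b) and~\ref{irregular}.

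Suppose the shape is sparse. Taking as beads $x$ and a new vertex or edge from each of $Q_1,\dots,Q_s$ gives all lengths from $2s+2$ to $3s+2$. So $j=3$. If $y,y'\in U$ are non-adjacent, take the beads $x$, $y$, $y'$ and a new edge from each of the other $s-1$ classes. This gives length $3s+3=2k$. So $U$ contains no defect. If distinct $y,y'\in U$ have a common neighbour $z$ in $D_i-A$, then $z\notin U$, and the beads $xz$ and $yy'$ give length $2k$ in the same way. So each vertex of $D_i-A$ has at most one neighbour in $U$, and $D_i-A$ is thin.

Suppose the shape is dense. Let $y\in U$ and let $yy'$ be an edge of $D_i-A$. As $|U|>2\beta'n+2$, some $y''\in U$ is adjacent in $G$ to both $y$ and $y'$. The set $\{x,y,y',y''\}$ induces $P_4$ with end $x$ if $xy'\in E(G)$, and induces $P_3\cup K_1$ otherwise. We try to complete it with a new edge from each class other than $Q_i$. The new edges next to $x$ must come from classes in which $x$ has at least $\beta n$ neighbours. At least $\min\{r,3\}-1$ such classes are available. So we succeed for $P_4$, and also for $P_3\cup K_1$ if $k\ge4$.

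For $k\ge4$ it follows that all vertices of $U$ are isolated in $D_i-A$, which is therefore thin. For $k=3$ it follows that $U$ is a union of components of $D_i-A$. In this case $a>b$, and the components have total cost $b|Q_i\setminus A|+(a-b)|U|>(c+\delta)n$ for $x$. So they do not form a test family of kind (T2), which means that there are more than $\gamma n$ of them.
\end{proof}

\begin{lemma}\label{F3}
$\PP(F^3)\le e^{-\Omega(n\log n)}S_n$.
\end{lemma}
\begin{proof}
There are at most $n^M$ choices for $A$. By Lemma~\ref{orderly} and Proposition~\ref{forces}, the graph $G-A$ satisfies the event in Lemma~\ref{count}(ii) for some partition. This has probability at most $e^{-\Omega(n\log n)}S_{n-|A|}$, and $S_{n-|A|}\le e^{cMn}S_n$ by (\ref{ratio}).
\end{proof}

\section{Proof of Lemma~\ref{mainlemma}}\label{s:final}

Lemma~\ref{approx} and (\ref{ratio}) give $\PP(F^0)\le e^{-\Omega(n^2)}S_n$. Put $z_n:=Z_n/S_n$. By (\ref{ratio}) and Lemmas~\ref{F1}, \ref{F2} and~\ref{F3},
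\begin{equation}\label{rec}
\PP(F)\le e^{-\delta n/2}z_{n-1}S_n+\sum_\sigma\eps_n^\sigma S_n^\sigma .
\end{equation}
Since $Z_n\le S_n+\PP(F)$, we have $z_n\le2+z_{n-1}/2$ for large $n$. So $(z_n)$ is bounded, and the first term of (\ref{rec}) can be absorbed into the second. \qed

\section{Proof of Theorem~\ref{fixed}}\label{s:fixed}

The edge density of $W_\sigma$ is continuous in $p$ on each side of $p_k$. Its limits are $0$ and $d_k^-$ at the ends of $(0,p_k)$, and $d_k^+$ and $1$ at the ends of $(p_k,1)$. So we can choose $p\ne p_k$ for which this density is $d$. Only the shape named in the theorem is then active.

Let $0<\tau\ll\delta$ and $m_n:=\lfloor d\binom n2\rfloor$. For an $n$-vertex graph put $\phi(G):=e^{-\tau|e(G)-m_n|}$, and define the measure $\PP^*(G):=\phi(G)\PP(G)$. Define $Z_n^*$ and $S_n^*$ using $\PP^*$ in place of $\PP$. We check that the proof of Lemma~\ref{mainlemma} gives
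\begin{equation}\label{star}
\PP^*(F)\le\eps_n^\sigma S_n^* .
\end{equation}
The deterministic statements are unaffected.

\step{Step 1: deleting a vertex.} If $|Q_i|=\mu_in+O(1)$ for all $i$ and there are no defects, then $e(G)=m_n+O(n)$ with probability at least $1/2$. So $S_n^*\ge e^{-cn^2/2-O(n)}$, and $F^0$ is negligible as before. Adding or deleting a vertex changes $\phi$ by a factor of at most $e^{\tau n}$. So the second inequality in (\ref{ratio}) and Lemma~\ref{F1} each lose at most this factor. This replaces $\delta/2$ by $\delta/2-2\tau$ in (\ref{rec}). Deleting $A$ in Lemma~\ref{F3} costs a harmless factor $e^{O(n)}$.

\step{Step 2: Lemma~\ref{count}.} Replace each term $\omega(Q)f(|Q_i|)$ of $S(Q)$ by the $\PP^*$-measure of the corresponding templates. The lemma is applied only to graphs in which the density $p'$ of edges between classes is $p+O(\eta)$, so we restrict to these. Given the defects and $p'$, the value of $\phi$ is fixed, and the edges between classes form a uniformly random set of given size. Any event then has at most $n^2$ times the probability that it has when these edges appear independently with probability $p'$. So the bounds on $\Pi$ hold with $q/2$ in place of $q$ and one extra factor $n^2$, which the final error terms absorb.

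The weight of a tuple $(D_i)$ is now multiplied by the conditional expectation of $\phi$. This is a function $\psi(t)$ of $t=\sum_{i\ge1}e(D_i)-e(D_0)$, and $\psi(t\pm1)\le e^\tau\psi(t)$. We compare it with $\psi(0)$ in Claim~1 and Lemma~\ref{thin}(ii), with $\psi(e(D_1))$ in (\ref{sum}), and with $\psi(e(D-U))$ in Lemma~\ref{thin}(i). Each comparison multiplies the weight of every remaining defect by $e^\tau$ in the upper bounds and by $e^{-\tau}$ in the lower bounds. The estimates involved hold for any fixed defect weights, provided that $\theta<1$ in the dense shape with $k\le5$, and $\theta>1$ in the sparse shape. These strict inequalities survive for small $\tau$. This proves the analogue of Lemma~\ref{count}, and hence (\ref{star}).

\step{Step 3: fixing the number of edges.} As in Lemma~\ref{rigid}(ii), almost all of $S_n^*$ comes from pairs $(Q,D_1)$ with $|Q_i|=\mu_in+o(n)$ and $e(D_1)=o(n^2)$. Fix such a pair, with $N$ pairs of vertices between classes. Then $e(G)=m_n$ precisely when the number of edges between classes equals a certain $N_0=(p+o(1))N$. The binomial distribution is log-concave, and its consecutive probabilities at $N_0$ have ratio $1+o(1)$. So $N_0$ has the largest $\PP^*$-measure among the at most $n^2$ possible values. Given this value, $Q$ is rigid with probability $1-o(1)$. Lemma~\ref{rigid}(i) therefore gives
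\[
S_n^*\le O(n^2)\,\PP\big(G(n,p)\text{ is a template with }m_n\text{ edges}\big).
\]
All graphs with $m_n$ edges have the same probability, and $\phi=1$ on them. By (\ref{star}), the proportion of free graphs with $m_n$ edges that are not templates is $O(n^2\eps_n^\sigma)=o(1)$. \qed

\end{document}
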